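\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\Om{\Omega}
\def\ga{\gamma}
\def\ka{\kappa}
\def\nab{\nabla}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\tR{\widetilde R}
\def\B{\mathcal{B}}

\title{Mean-Field Limits of Ginzburg-Landau Energies\\ with an Arbitrary Vacuum Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ground states of a rotating two-dimensional Ginzburg-Landau model whose vacuum manifold is any compact manifold with a circle symmetry, in regimes where the number of vortices diverges. The fundamental group is arbitrary, so vortices may be fractional and need not commute. In a disc we find the leading order of the minimal energy at every rotation speed of order $|\log\ep|$. In every simply connected domain we find the first critical speed and the energy under fast rotation. The latter is governed by a stable conjugation-invariant norm on the fundamental group, and can be nontrivial when the first homology vanishes. When the symmetry orbit generates an infinite subgroup of finite index, we also identify the limiting density and the types of the vortices. The method combines the ball construction with length estimates on level curves, and uses no Jacobian.
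\end{abstract}

\noindent{\bf keywords:} Ginzburg-Landau, non-abelian vortices, vortex balls, first critical field, obstacle problem, spinor condensates.

\section*{Introduction}

This paper concerns the minimizers, as $\ep\to0$, of energies of the form
$$E_\ep(u)=\int_D\frac12|\nab u-\Om\,A\otimes Ku|^2+\frac{F(u)}{\ep^2}.$$
Here $D\subset\R^2$ is a smooth, bounded, simply connected domain and the order parameter $u$ takes values in $\R^\nu$. The potential $F$ vanishes on a compact manifold $N$, the vacuum manifold, and the matrix $K$ generates a circle of symmetries of $N$. The vector field $A$ satisfies $\curl A=1$, and $\Om=\Om(\ep)>0$ measures the speed of rotation, or a prescribed magnetic field. The choice $N=S^1\subset\mathbb C$, $K=i$ gives the usual complex model.

For $N=S^1$, vortices carry an integer degree and their behaviour is well understood. Bethuel, Brezis and H\'elein \cite{bbh} treated a bounded number of them. The ball construction of Jerrard \cite{j} and Sandier \cite{sa} gave access to diverging numbers. For the magnetic model, Sandier and Serfaty then established three facts \cite{ss1,ss2,book}:
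\begin{itemize}
\item vortices appear at a critical field proportional to $|\log\ep|$;
\item at fields of that order their density is given by an obstacle problem;
\item for $|\log\ep|\ll\Om\ll\ep^{-2}$ the energy per unit area is asymptotic to $\frac\Om2\log\frac1{\ep\sqrt\Om}$.
\end{itemize}
See \cite{js,bjos} for $\Gamma$-convergence in two and three dimensions, \cite{se,cy} for rotating superfluids, and \cite{glp} for dislocations, whose charges form a lattice.

Spinor condensates and unconventional superfluids have larger vacuum manifolds. Their vortices are labelled by conjugacy classes of $\pi_1(N)$, a group which need not be abelian. Energies with a general $N$ were studied by Chiron \cite{ch}, Canevari \cite{ca}, and Monteil, Rodiac and Van Schaftingen \cite{mrv1,mrv2}, whose work is the closest to ours. See also \cite{co} in higher dimensions and \cite{abm} for two components. These results concern energies of order $|\log\ep|$, which in the plane means a bounded number of vortices. Rotating states with many vortices have been explored in the physics literature, numerically or through trial states \cite{kmm,ku}. To our knowledge, none of the three facts above has been established for a general $N$. That is the problem we address.

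The known proofs for many vortices pass to the limit in the Jacobian. For a general target the natural substitute is the pull-back of closed one-forms, which detects only $H_1(N;\R)$. This is not enough: we shall see a manifold with $H_1(N;\Z)=0$ which has a vortex phase. A second difficulty is that even the vortex-free state is not explicit, since $u$ can lower its energy by oscillating within $N$.

Let us outline the method. If $u$ maps a closed curve into $N$, the integral of its covariant derivative along the curve is at least a certain ``twisted length''. This length depends only on the homotopy class of the loop and on the enclosed flux, and it replaces the difference between degree and flux. The ball construction bounds the energy near the vortices and tells us which classes can occur on curves that avoid them. We add the two bounds and integrate over the level curves of a test function. For the circle, the use of level sets of a weight, and the combination of vortex balls with bounds on surrounding curves, appear in \cite[Section 3]{ss3}. The matching upper bounds come from repeating a fixed finite pattern of order $|\log\ep|$ times. The cost of the homotopies inside the pattern, which may be very large for a general group, then drops out of the leading order.

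\section{Statement of the main results}

Let $N\subset\R^\nu$ be a smooth compact connected submanifold without boundary. Let $K$ be antisymmetric and such that $R_\theta=e^{\theta K}$ is $2\pi$-periodic and preserves $N$. Every compact connected Riemannian manifold with an isometric circle action arises in this way \cite{ms}. We assume that $F$ is continuous, invariant under $R_\theta$, of at most polynomial growth and zero on $N$, and that $F\ge c_0\dist(\cdot,N)^2$ for some $c_0>0$. We write
$$\la=|\log\ep|,\qquad \nab_Au=\nab u-\Om A\otimes Ku,\qquad E_\ep^*=\min_{H^1(D;\R^\nu)}E_\ep .$$
The change of gauge $(u,A)\mapsto(R_{\Om\chi}u,A+\nab\chi)$ preserves the energy, so $E_\ep^*$ does not depend on the choice of $A$. Smooth maps are dense in energy. A family of smooth maps is {\em almost minimizing} if $E_\ep(u_\ep)\le E_\ep^*+o(\la^2)$. Its {\em vortices} are the pairs $(a_i,\ga_i)$ given by Proposition \ref{balls} below. The $a_i$ are the centers of small disjoint discs, and $\ga_i$ is the nontrivial free homotopy class of the projection of $u_\ep$ onto $N$ along the boundary of the $i$-th disc.

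Let $G=\pi_1(N)$, and let $z\in G$ be the class of an orbit $\theta\mapsto R_\theta p$, $0\le\theta\le2\pi$. This element is central. For $\ga\in G$ and $\Phi\in\R$ define the {\em twisted length}
$$\ell(\ga,\Phi)=\min\Big\{\int_0^1|c'-\Phi Kc|\,dt\ :\ c:\R/\Z\to N\text{ is freely homotopic to }\ga\Big\},$$
and set
$$e(\ga)=\frac{\ell(\ga,0)^2}{4\pi},\qquad \|\ga\|=\min\Big\{\sum_je(\ga_j)\ :\ \ga=\ga_1\cdots\ga_k\Big\}.$$
A vortex of class $\ga$ costs $e(\ga)\la$, or $\|\ga\|\la$ if it is allowed to split. The quantity $\|\ga\|$ is the singular energy of \cite{mrv1,mrv2}, and is a conjugation-invariant norm on $G$.

\begin{theo}\label{th1}
Let $D$ be the unit disc and assume $\Om/\la\to\La\in(0,\infty)$. Then $E_\ep^*/\la^2$ converges to
\begin{equation}\label{disc}
\mathcal I(\La):=\inf\left\{\frac1{M^2}\int_0^1\frac{\ell\big(\ga(r),M\La\pi r^2\big)^2}{4\pi r}\,dr+\frac1M\sum_r\big\|\ga(r+)\ga(r-)^{-1}\big\|\right\}.
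\end{equation}
The infimum is over all $M>0$ and all step functions $\ga:(0,1)\to G$ with finitely many jumps and $\ga(0+)=1$.
\end{theo}

The results in general domains involve three constants:
\begin{equation}\label{const}
s=\lim_{\Phi\to\infty}\frac{\ell(1,\Phi)}\Phi,\qquad
\ka=\lim_{n\to\infty}\frac{\|z^n\|}{2\pi n},\qquad
\ka_*=\inf_{\substack{\ga\in G,\ \Phi>0\\ \ell(\ga,\Phi)<s\Phi}}\ \frac{\|\ga\|}{\Phi-\ell(\ga,\Phi)/s}.
\end{equation}
The last one is defined when $s>0$, and the pairs $(z^n,2\pi n)$ show that $\ka_*\le\ka$. One may think of $s^2$ as the stiffness of the vortex-free state, of $\ka$ as the cost per unit flux of imitating a rigid rotation, and of $\ka_*$ as the best ratio between the cost of a vortex and the flux it screens. For the unit circle, $s=1$ and $\ka=\ka_*=\frac12$.

Let $-\Delta\xi_0=1$ in $D$ with $\xi_0=0$ on $\p D$, and set
$$\mathcal V(\La)=\frac{s^2\La^2}2\int_D|\nab\xi_0|^2,\qquad \La_1=\frac{\ka_*}{s^2\max\xi_0}.$$

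\begin{theo}\label{th2}
Assume $\Om/\la\to\La\in(0,\infty)$. If $s=0$, then $E_\ep^*=o(\la^2)$. If $s>0$, the following holds.
\begin{enumerate}
\item If $\La\le\La_1$, then $E_\ep^*/\la^2\to\mathcal V(\La)$. If $\La<\La_1$, almost minimizing families satisfy $\sum_ie(\ga_i)=o(\la)$.
\item If $\La>\La_1$, then $\limsup E_\ep^*/\la^2<\mathcal V(\La)$. If moreover $\ka_*>0$, almost minimizing families satisfy $\liminf\la^{-1}\sum_ie(\ga_i)>0$.
\end{enumerate}
\end{theo}

For $s>0$ and $k\ge0$, consider the obstacle problem
\begin{equation}\label{obst}
\mathcal O(\La,k)=\max\Big\{\int_D\La\xi-\frac{|\nab\xi|^2}{2s^2}\ :\ \xi\in H^1_0(D),\ \xi\le k\Big\}.
\end{equation}
Its solution $\xi_k$ belongs to $W^{2,q}(D)$ for all finite $q$, and $-\Delta\xi_k=s^2(\La-\mu_k)$ with $\mu_k=\La\mathbf 1_{\{\xi_k=k\}}$; see \cite{ks}.

\begin{theo}\label{th3}
Assume $\Om/\la\to\La\in(0,\infty)$.
\begin{enumerate}
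\item If $s>0$, then $\mathcal O(\La,\ka_*)\le\liminf E_\ep^*/\la^2\le\limsup E_\ep^*/\la^2\le\mathcal O(\La,\ka)$.
\item Suppose that $z$ has infinite order and generates a subgroup of finite index. Let $\varpi:G\to\R$ be the homomorphism with $\varpi(z)=2\pi$. Then $s>0$ and
\begin{equation}\label{ratio}
\ka_*=\ka=\min_{\varpi(\ga)>0}\frac{e(\ga)}{\varpi(\ga)}>0,
\end{equation}
so that $E_\ep^*/\la^2\to\mathcal O(\La,\ka)$. For almost minimizing families,
$$\frac1\la\sum_i\varpi(\ga_i)\delta_{a_i}\rightharpoonup\mu_\ka\,dx\quad\text{as measures on }\overline D,$$
and all but $o(\la)$ of the classes $\ga_i$ attain the minimum in \eqref{ratio}.
\end{enumerate}
\end{theo}

\begin{theo}\label{th4}
If $|\log\ep|\ll\Om\ll\ep^{-2}$, then
$$E_\ep^*=\big(\ka|D|+o(1)\big)\,\Om\log\frac1{\ep\sqrt\Om}.$$
\end{theo}

\begin{remark}[Spinor condensates]\rm
In the cyclic phase of a spin-2 condensate \cite{ku}, $N=(S^1\times SO(3))/T$. Here $T$ is the tetrahedral group, acting on $S^1$ through a character of order three. Take the metric $d\varphi^2+2a^2d\vartheta^2$, where $\varphi$ is the phase, $\vartheta$ the rotation angle and $a^2$ a relative spin stiffness. The group $G$ is non-abelian, $G/\langle z\rangle$ has order $24$, $s=1$, and $\varpi$ is the increment of $\varphi$. A phase increment outside $2\pi\Z$ requires a rotation by at least $2\pi/3$. Comparing $\varpi=2\pi/3$, $4\pi/3$ and $2\pi$ in \eqref{ratio} gives
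$$\ka=\min\Big\{\frac{1+2a^2}6,\ \frac{2+a^2}6,\ \frac12\Big\}.$$
For $a<1$, almost all vortices therefore carry one third of a quantum, and the critical speed is that of a scalar condensate multiplied by $(1+2a^2)/3$. For $a>1$ almost all carry a full quantum. In the ferromagnetic spin-1 phase, $N=SO(3)$ and $z$ has finite order, so $s=0$.
\end{remark}

\begin{remark}[A vortex phase without homology]\rm
The norm $\|\cdot\|$ is equivalent to the conjugation-invariant word norm of $G$ (see \cite{bip} for such norms). Whether $\ka>0$ thus depends only on the pair $(G,z)$. A homogeneous quasimorphism $f:G\to\R$ with defect $\mathrm{Def}$ satisfies $|f(\ga)|+\mathrm{Def}\le Ce(\ga)$ for $\ga\ne1$, hence $|f|\le C\|\cdot\|$. So $\ka>0$ as soon as $f(z)\neq0$ for some such $f$. The Brieskorn sphere $\Sigma(2,3,7)$, with its Seifert action, is a quotient of $\widetilde{SL}_2(\R)$, and the translation number is such an $f$. For this manifold $H_1(N;\Z)=0$, yet $\ka>0$, $s>0$ by \eqref{kl} below, and $\La_1<\infty$.
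\end{remark}

\begin{remark}[The two thresholds can differ]\rm
Let $N$ be the product of two circles of radii $a$ and $b$, rotated at speeds $1$ and $2$. Then $s^2=a^2+4b^2$ and $\|(m,n)\|=\pi(a^2|m|+b^2|n|)$, while $\sup_\Phi(\Phi-\ell/s)=2\pi(a^2m+2b^2n)/s^2$. Hence $\ka_*=s^2/4<(a^2+2b^2)/2=\ka$.
\end{remark}

\begin{remark}[What is not proved]\rm
All our results are at leading order. In particular, below $\La_1$ we obtain $o(\la)$ vortices, not their absence. If $D$ is not a disc, $\ka_*<\ka$ and $\La_1<\La<\infty$, we obtain only the bounds in Theorems \ref{th2} and \ref{th3}, and we do not know the exact limit.
\end{remark}

Section \ref{sec2} states the ball construction and derives the lower bounds from it. Section \ref{sec3} contains the upper bounds, and Section \ref{sec4} the proofs of the theorems. The ball construction is proved in Section \ref{sec5}.

\section{Use of the ball construction and lower bounds on curves}\label{sec2}

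\subsection{The vortex balls}

\begin{pro}\label{balls}
Let $D$ be a bounded simply connected Lipschitz domain. Assume $\Om\le C_0\la$, and let $u$ be smooth on $\overline D$ with $E_\ep(u)\le C_0\la^2$. For small $\ep$ there exist a finite union $U$ of disjoint closed discs with total radius at most $\la^{-10}$, a smooth map $v:D\setminus U\to N$, and finitely many vortices $(a_i,\ga_i)$ with $a_i\in U\cap D$, such that:
\begin{enumerate}
\item With $o(1)$ independent of $u$,
\begin{equation}\label{split}
(1+o(1))E_\ep(u)\ge\frac12\int_{D\setminus U}|\nab_Av|^2+\la\sum_ie(\ga_i).
\end{equation}
\item The class of $v$ on a positively oriented Jordan curve in $D\setminus U$ is a product of conjugates of the $\ga_i$ enclosed by the curve. For two nested curves, any representative of the inner class, multiplied by suitable conjugates of the $\ga_i$ lying between the curves, represents the outer class.
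\end{enumerate}
\end{pro}

Constant maps show that $E_\ep^*\le C\Om^2$. The proposition therefore applies to almost minimizing families when $\Om=O(\la)$.

\subsection{The twisted length}

The flow $R_\theta$ lifts to a flow of isometries $\tR_\theta$ of the universal cover $\widetilde N$. It commutes with $G$, and $\tR_{2\pi}=z$. We will use that only finitely many conjugacy classes satisfy a given bound on $\ell(\ga,0)$. In particular $\ell(\ga,0)$ is bounded below by a positive constant for $\ga\ne1$.

\begin{lem}\label{twist}
The limits in \eqref{const} exist, and the following holds.
\begin{enumerate}
\item $\ell(\ga,\Phi)=\inf_{x\in\widetilde N}\dist(x,\ga\tR_{-\Phi}x)$, and some optimal loop has $|c'-\Phi Kc|$ constant. Moreover $|\ell(\ga,\Phi)-\ell(\ga,\Phi')|\le C|\Phi-\Phi'|$.
\item $s|\Phi|\le\dist(x,\tR_\Phi x)\le s|\Phi|+o(|\Phi|)$ as $|\Phi|\to\infty$, uniformly in $x$. The first inequality holds for all $\Phi$.
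\item For $\Phi\ge0$,
\begin{equation}\label{kl}
\|\ga\|\ge\ka\Phi-C\big(1+\ell(\ga,\Phi)\big).
\end{equation}
\item Let $\Gamma\subset D$ be a positively oriented Lipschitz Jordan curve enclosing an area $\sigma$. If $v$ is $N$-valued near $\Gamma$ and has class $\ga$ on it, then
\begin{equation}\label{curve}
\int_\Gamma|\nab_Av|\ge\ell(\ga,\Om\sigma).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Lift a loop $c$ to a path $\tilde c$ from $x$ to $\ga x$. The path $\tR_{-\Phi t}\tilde c(t)$ joins $x$ to $\ga\tR_{-\Phi}x$ with speed $|c'-\Phi Kc|$, and this correspondence can be reversed. Compactness of $N$ gives a shortest such path, which we parametrize with constant speed. The Lipschitz bound in $\Phi$ is clear from the definition. This proves item 1. Item 4 follows in the same way, replacing $\Phi t$ by the integral of $\Om A$ along $\Gamma$.

The function $\Phi\mapsto\dist(x,\tR_\Phi x)$ is even and subadditive, and changes by at most $2\operatorname{diam}N$ when $x$ varies. Fekete's lemma gives item 2. It also gives the existence of $\ka$, with $\|z^n\|\ge2\pi n\ka$ for $n\ge0$.

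Cut a loop into arcs of length at most one and join their ends to a base point. This shows that $\|\beta\|\le C(1+\ell(\beta,0))$ for all $\beta\in G$. With $n=\lfloor\Phi/2\pi\rfloor$, item 1 gives $\ell(\ga z^{-n},0)=\ell(\ga,2\pi n)\le\ell(\ga,\Phi)+C$. Then \eqref{kl} follows from $\|z^n\|\le\|\ga\|+\|\ga z^{-n}\|$.
\end{proof}

\subsection{Lower bounds on level curves, circles and squares}

In this subsection $\Om/\la\to\La\in(0,\infty)$, and $u=u_\ep$ is smooth with $E_\ep(u)=O(\la^2)$.

\begin{pro}\label{level}
Assume $s>0$ and $\ka_*>0$. If $\xi\in C^\infty(\overline D)$ is superharmonic and vanishes on $\p D$, then
\begin{equation}\label{levelineq}
\frac{E_\ep(u)}{\la^2}\ge\int_D\Big(\La\xi-\frac{|\nab\xi|^2}{2s^2}\Big)+\frac1\la\sum_i\Big(1-\frac{\xi(a_i)}{\ka_*}\Big)e(\ga_i)-o(1).
\end{equation}
\end{pro}

\begin{proof}
By the definition of $\ka_*$, we have $\ell(\ga,\Phi)\ge s(\Phi-\|\ga\|/\ka_*)$ for all $\ga$ and all $\Phi\ge0$. Let $t>0$ be a regular value of $\xi$ whose level set avoids $U$. This excludes a set of $t$ of measure $O(\la^{-10})$. By the minimum principle and the simple connectivity of $D$, the components of $\{\xi>t\}$ have no holes. Applying \eqref{curve} and item 2 of Proposition \ref{balls} to the boundary of each component, we get
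$$\int_{\{\xi=t\}}|\nab_Av|\ge s\,\Om\,|\{\xi>t\}|-\frac s{\ka_*}\sum_{\xi(a_i)>t}e(\ga_i).$$
The coarea formula then yields
$$\int_{D\setminus U}|\nab\xi||\nab_Av|\ge s\,\Om\int_D\xi-\frac s{\ka_*}\sum_i\xi(a_i)e(\ga_i)-o(1).$$
We conclude using \eqref{split} and
\begin{equation}\label{young}
\frac12|\nab_Av|^2\ge\frac\la s|\nab\xi||\nab_Av|-\frac{\la^2}{2s^2}|\nab\xi|^2.\qedhere
\end{equation}
\end{proof}

\begin{pro}\label{circles}
If $D$ is the unit disc, then $\liminf E_\ep(u)/\la^2\ge\mathcal I(\La)$.
\end{pro}

\begin{proof}
Let $Y$ be the set of $r\in(1/\la,1)$ such that $\p B_r$ avoids $U$. It is a finite union of intervals, and its complement in $(1/\la,1)$ has measure at most $2\la^{-10}$. On each interval the class $\beta(r)$ of $v$ on $\p B_r$ is constant. By \eqref{curve} and Cauchy-Schwarz,
\begin{equation}\label{circ}
\frac12\int_{\p B_r}|\nab_Av|^2\ge\frac{\ell(\beta(r),\Om\pi r^2)^2}{4\pi r}\qquad(r\in Y).
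\end{equation}
Call an interval of $Y$ {\em retained} if $\ell(\beta(r),0)\le\la^3$ on it. Define a step function $\ga(r)$ by starting from $1$, switching to a representative of $\beta(r)$ at the beginning of each retained interval, and making no other change. By Proposition \ref{balls}, the representatives can be chosen successively so that
$$\sum_r\|\ga(r+)\ga(r-)^{-1}\|\le\sum_ie(\ga_i).$$

We have $\ell(\ga(r),0)\le\la^3$ for all $r$, and changing the flux from $0$ to $\Om\pi r^2$ changes twisted lengths by $O(\la)$. Consider the function $\ell(\ga(r),\Om\pi r^2)^2/(4\pi r)$.
\begin{itemize}
\item On retained intervals it equals the right-hand side of \eqref{circ}.
\item On the other intervals of $Y$ it is at most $1+o(1)$ times that right-hand side.
\item On $(1/\la,1)\setminus Y$ it is $O(\la^7)$, and on $(0,1/\la)$ it is $O(\la^2r^3)$. These two sets contribute $o(1)$ to its integral.
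\end{itemize}
Insert these bounds in \eqref{split}, and take $M=\Om/\La=(1+o(1))\la$ in \eqref{disc}.
\end{proof}

\begin{pro}\label{square}
If $D$ is the unit square and $\La\ge1$, then $\liminf E_\ep^*/\la^2\ge\ka\La-C\La^{2/3}$, with $C$ independent of $\La$.
\end{pro}

\begin{proof}
It suffices to consider smooth maps with $E_\ep(u)\le(\ka+1)\La\la^2$. Let $\delta=\La^{-1/3}/4$. Among the curves $\{\dist(\cdot,\p D)=t\}$ with $0<t<\delta$, there is one, $\Gamma$, which avoids $U$ and satisfies $\int_\Gamma|\nab_Av|^2\le C\La\la^2/\delta$. It encloses a flux $\Phi\ge(1-4\delta)\Om$. By \eqref{curve}, the class $\ga$ of $v$ on $\Gamma$ satisfies $\ell(\ga,\Phi)\le C\La^{2/3}\la$. Hence \eqref{kl} gives
$$\sum_ie(\ga_i)\ge\|\ga\|\ge\ka\Om-C\La^{2/3}\la,$$
and \eqref{split} concludes.
\end{proof}

\section{Upper bounds}\label{sec3}

\subsection{Cores and textures}

\begin{lem}\label{core}
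Let $B$ be a disc of radius $\rho\ge\ep$ in which $\Om|A|\le L/\rho$. Every $L/\rho$-Lipschitz map $\p B\to N$ of class $\ga$ has a Lipschitz extension to $B$ with energy at most $\|\ga\|\log(\rho/\ep)+C(L)$.
\end{lem}

\begin{proof}
By scaling we may take $\rho=1$. Only finitely many conjugacy classes can occur, so we may fix $\ga$ and a factorization $\ga=\ga_1\cdots\ga_k$ attaining $\|\ga\|$. Choose $k$ disjoint closed discs of radius $r_0$ inside $B_{1/2}$. On the boundary of the $j$-th disc prescribe a shortest closed geodesic of class $\ga_j$. These data extend to a Lipschitz map from the rest of $B_{1/2}$ to $N$ which has class $\ga$ on $\p B_{1/2}$.

In the $j$-th disc, extend the geodesic homogeneously with degree zero down to the radius $r_0\ep$, and then linearly to $0$ at the center. The Dirichlet and potential terms there are at most $e(\ga_j)\log(1/\ep)+C$.

In $B_1\setminus B_{1/2}$ use a homotopy to the given boundary map. Its Lipschitz constant can be bounded in terms of $L$. Indeed, the $L$-Lipschitz loops form a compact set, and two uniformly close loops are joined by projecting segments onto $N$. Finally, the extension is bounded in $L^\infty\cap W^{1,1}$, so the terms containing $A$ are bounded.
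\end{proof}

We use the lemma as follows. Suppose that $\Om=O(\la)$ and $\rho=c/\la$. Let $S$ be a set of $O(\la)$ points at mutual distance at least $3\rho$. Let $u$ be an $N$-valued map, defined on $D$ and on the closed discs $B(a,\rho)$, $a\in S$, except at their centers, with $|\nab u|\le C\la+C/\dist(\cdot,S)$. If $\ga_a$ denotes its class around $a$, then
\begin{equation}\label{fill}
E_\ep^*\le\frac12\int_{D\setminus\bigcup B(a,\rho)}|\nab_Au|^2+\la\sum_{a\in S}\|\ga_a\|+O(\la).
\end{equation}

The next lemma produces the stiffness $s^2$ without any vortex.

\begin{lem}\label{texture}
Let $V\subset D$ be open, $X\in C(\overline D;\R^2)$, $p\in N$ and $\eta>0$. There are maps $w_\la:\R^2\to N$, equal to $p$ outside a compact subset of $V$, such that $|\nab w_\la|=O(\la)$ and
$$\limsup_{\la\to\infty}\frac1{2\la^2}\int_V|\nab w_\la-\la X\otimes Kw_\la|^2\le\frac{s^2}2\int_V|X|^2+\eta.$$
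\end{lem}

\begin{proof}
Given $\delta>0$, fix $\Phi>0$ with $\ell(1,\Phi)\le(s+\delta)\Phi$, and a contractible loop $q$ with $|q'-\Phi Kq|\equiv\ell(1,\Phi)$. Let $Q:\R/\Z\times[0,1]\to N$ be a Lipschitz homotopy with $Q(\cdot,0)=p$ and $Q(\cdot,1)=q$. Take finitely many disjoint closed squares in $V$ such that $X$ is within $\delta$ of a constant $X_j$ on the $j$-th square. Let $\chi_j$ be a cutoff function supported in that square. Set
$$w_\la(x)=Q\big(\la X_j\cdot x/\Phi,\ \chi_j(x)\big)$$
on the $j$-th square, and $w_\la=p$ elsewhere. Where $\chi_j=1$ we have, almost everywhere,
$$|\nab w_\la-\la X\otimes Kw_\la|\le\la\big((s+\delta)|X_j|+C\delta\big).$$
In the rest of $V$ this quantity is at most $C_\Phi\la$ for large $\la$, where $C_\Phi$ does not depend on the squares or the cutoffs. Choose $\delta$ small, and then the squares and cutoffs so that this remaining region has small area.
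\end{proof}

\subsection{Lattices of vortices}

We write $\|f\|_{-1}^2=\int_D|\nab\psi|^2$, where $-\Delta\psi=f$ and $\psi\in H^1_0(D)$.

\begin{pro}\label{lattice}
\begin{enumerate}
\item If $\Om/\la\to\La$ and $\mu\in L^2(D)$ is nonnegative, then
$$\limsup\frac{E_\ep^*}{\la^2}\le\frac{s^2}2\|\La-\mu\|_{-1}^2+\ka\int_D\mu .$$
\item If $1\ll\Om\ll\ep^{-2}$, then $E_\ep^*\le(\ka|D|+o(1))\,\Om\log\frac1{\ep\sqrt\Om}$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $H$ be a periodic solution of $\Delta H=2\pi(\sum_{m\in\Z^2}\delta_m-1)$, and let $\nab^\perp=(-\p_2,\p_1)$. The field $2\pi y_1\nab y_2+\nab^\perp H$ is the gradient of a function $\varphi_0:\R^2\setminus\Z^2\to\R/2\pi\Z$, which has degree one around each lattice point. Also $|\nab H|\le C/\dist(\cdot,\Z^2)$. Fix an integer $n\ge1$; the constants below may depend on it.

{\em Item 1.} By approximation, we may assume that $\mu$ is smooth and positive on $\R^2$, and constant outside a compact set. Let $-\Delta\psi=\La-\mu$ in $D$ with $\psi=0$ on $\p D$, and put $X=-\nab^\perp\psi$. The map $\Psi(x)=(x_1,\int_0^{x_2}\mu(x_1,t)\,dt)$ is a bi-Lipschitz diffeomorphism with Jacobian $\mu$. The fields $\La A-X$ and $\Psi_1\nab\Psi_2$ both have curl $\mu$ in $D$. So they differ by $\nab\chi$, with $\chi$ smooth on $\overline D$, and we extend $\chi$ smoothly. Set
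$$\alpha=n\,\varphi_0\Big(\sqrt{\la/2\pi n}\ \Psi\Big)+\la\chi,\qquad\text{so that}\qquad\nab\alpha=\la(\La A-X)+O\big(1/\dist(\cdot,S_0)\big)\ \text{ in }D,$$
where $S_0$ is the singular set of $\alpha$. Its points are at mutual distance at least $c\la^{-1/2}$. The set $S$ of those within distance $1/\la$ of $D$ has cardinality $\frac\la{2\pi n}(\int_D\mu+o(1))$.

Let $u=R_\alpha w_\la$, with $w_\la$ given by Lemma \ref{texture} for $V=D$. Its class around each point of $S$ is $z^n$, and
$$|\nab_Au|\le|\nab w_\la-\la X\otimes Kw_\la|+o(\la)+C/\dist(\cdot,S_0).$$
Outside the discs $B(a,1/\la)$, the square of the last term has integral $O(\la\log\la)$. Hence \eqref{fill} gives
$$\limsup\frac{E_\ep^*}{\la^2}\le\frac{s^2}2\int_D|X|^2+\eta+\frac{\|z^n\|}{2\pi n}\int_D\mu .$$
Let $\eta\to0$ and $n\to\infty$.

{\em Item 2.} Take $A=x_1\nab x_2$ and $u=R_\alpha p$, with $\alpha=n\varphi_0(\sqrt{\Om/2\pi n}\,x)$. Then $|\nab_Au|\le C/\dist(\cdot,S_0)$. The energy outside the discs of radius $\rho=\Om^{-1/2}$ centered on $S_0$ is thus $O(\Om)$. There are $\frac\Om{2\pi n}(|D|+o(1))$ such discs meeting $D$. In each one, pass to a gauge with $|A|\le\rho$ and apply Lemma \ref{core}. Each disc costs at most $\|z^n\|\log\frac1{\ep\sqrt\Om}+C$. Let $\ep\to0$ and then $n\to\infty$.
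\end{proof}

\subsection{Nucleation of a thin bundle}

The classes that nucleate first need not be powers of $z$. To use them, we send a thin bundle of parallel strings from a point near the maximum of $\xi_0$ to the boundary.

\begin{pro}\label{bundle}
If $s>0$ and $\Om/\la\to\La>\La_1$, then $\limsup E_\ep^*/\la^2<\mathcal V(\La)$.
\end{pro}

\begin{proof}
We work in the gauge $A=-\nab^\perp\xi_0$.

{\em Step 1: choice of a curve.} The flow of $-\nab\xi_0$ has divergence one, so it expands areas exponentially. Almost every trajectory therefore leaves $\overline D$ in finite time. Since $\La>\La_1$, we can choose $\ka'>\ka_*$ and such a trajectory $\Sigma$, starting at a point where $\xi_0=t_1$ with $s^2\La t_1>\ka'$, and stopped on $\p D$.

The field $A$ is nonzero and normal to $\Sigma$. Hence there is a smooth function $\theta$ near $\Sigma$ with $\theta=0$ and $\nab\theta=A$ on $\Sigma$. The pair $(\xi_0,\theta)$ is a system of coordinates near $\Sigma$, whose Jacobian has absolute value $|A|^2$ on $\Sigma$. For small $\delta$, the tube $T=\{0<\xi_0<t_1,\ 0<\theta<\delta\}$ satisfies
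\begin{equation}\label{tube}
\int_T|A|^2=\delta t_1+O(\delta^2),\qquad|\nab\theta-A|=O(\delta)\ \text{ in }T.
\end{equation}

{\em Step 2: choice of a class.} We claim that there exist $\ga\in G$ and $\Phi>0$ such that
\begin{equation}\label{gain}
g:=\frac{\La t_1}2\Big(s^2-\frac{\ell(\ga,\Phi)^2}{\Phi^2}\Big)-\frac{\|\ga\|}\Phi>0.
\end{equation}
By \eqref{const}, there is a pair $(\ga_0,\Phi_0)$ with $d:=\Phi_0-\ell(\ga_0,\Phi_0)/s>0$ and $\|\ga_0\|\le\ka'd$. Take $L>\Phi_0$, $\ga=\ga_0^j$ and $\Phi=jL$. Then $\ga\tR_{-\Phi}=(\ga_0\tR_{-\Phi_0})^j\tR_{-j(L-\Phi_0)}$. Items 1 and 2 of Lemma \ref{twist} give, as $j\to\infty$,
$$\frac{\ell(\ga,\Phi)}\Phi\le\frac{\ell(\ga_0,\Phi_0)+s(L-\Phi_0)}L+o(1)=s\Big(1-\frac dL\Big)+o(1).$$
Since $\|\ga\|/\Phi\le\ka'd/L$, we obtain
$$g\ge\frac dL\Big(s^2\La t_1\Big(1-\frac d{2L}\Big)-\ka'\Big)-o(1).$$
This is positive if we choose $L$ large and then $j$ large.

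{\em Step 3: the test map.} Let $c$ be a loop of class $\ga$ with $|c'-\Phi Kc|\equiv\ell(\ga,\Phi)$, and put $p=c(0)$. Let $h=\Phi/\Om$ and $k=\lfloor\delta/h\rfloor$. In the part $\{\xi_0<t_1-h,\ \theta<kh\}$ of $T$, set $u=c(\theta/h)$. There
$$\nab_Au=\frac\Om\Phi\nab\theta\otimes(c'-\Phi Kc)+\Om(\nab\theta-A)\otimes Kc .$$
The part $\{t_1-h<\xi_0<t_1,\ \theta<kh\}$ consists of $k$ coordinate squares of side $h$. On the boundary of each, prescribe $c(\theta/h)$ on the side $\xi_0=t_1-h$, and $p$ on the other three sides. Extend these values homogeneously with degree zero about the center. This creates $k$ singularities of class $\ga^{\pm1}$.

In the rest of $T$ set $u=p$. In $V=D\setminus\overline T$ let $u$ be the map of Lemma \ref{texture} with $X=\La A$. The pieces match continuously. The squares and the rest of $T$ have total area $O(1/\la)$. By \eqref{fill} and \eqref{tube},
$$\limsup\frac{E_\ep^*}{\la^2}\le\mathcal V(\La)-\delta\La g+O(\delta^2)+\eta .$$
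Choose $\delta$ small and then $\eta$ small.
\end{proof}

\subsection{Rings of vortices in the disc}

\begin{pro}\label{rings}
If $D$ is the unit disc and $\Om/\la\to\La\in(0,\infty)$, then $\limsup E_\ep^*/\la^2\le\mathcal I(\La)$.
\end{pro}

\begin{proof}
Take $A=x^\perp/2$. Fix $M$ and $\ga(\cdot)$ as in \eqref{disc}, and write $\Phi(r)=M\La\pi r^2$. Let $0=r_0<\dots<r_m=1$ be a partition containing the jumps of $\ga$. Let $c_j$ be an optimal loop of constant twisted speed for $\ell(\ga(r_j+),\Phi(r_j))$, with $c_0$ constant. Put $n=\lfloor\Om/M\La\rfloor$. In polar coordinates, set $u=c_j(n\theta/2\pi)$ for $r_j+1/n<r<r_{j+1}$, and $u=c_0$ for $r<r_1$. In these regions
$$|\nab_Au|=\frac n{2\pi r}\Big|c_j'-\frac{\Om\pi r^2}nKc_j\Big|\le\frac n{2\pi r}\Big(\ell\big(\ga(r),\Phi(r)\big)+C(r^2-r_j^2)+o(1)\,r^2\Big).$$

For $1\le j<m$, fix a map from the cylinder $[0,1]\times\R/\Z$, minus one interior point, to $N$. We require that it equal $c_{j-1}$ and $c_j$ on the two ends, and that it have class $\ga(r_j+)\ga(r_j-)^{-1}$ around the puncture. We also require its gradient to be at most $C$ divided by the distance to the puncture. In the ring $r_j\le r\le r_j+1/n$, let $u$ be this map evaluated at $(n(r-r_j),n\theta/2\pi)$.

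Each ring has area $O(1/\la)$ and contains $n$ singularities at mutual distance at least $c/\la$. Since $n/\la\to1/M$, inequality \eqref{fill} bounds $\limsup E_\ep^*/\la^2$ by the expression in \eqref{disc}, plus an error which tends to zero with the mesh of the partition.
\end{proof}

\section{Proof of the theorems}\label{sec4}

Theorem \ref{th1} follows from Propositions \ref{circles} and \ref{rings}.

\subsection{Proof of Theorem \ref{th2}}

Proposition \ref{lattice} with $\mu=0$ gives $\limsup E_\ep^*/\la^2\le\mathcal V(\La)$, which settles the case $s=0$. If $s>0$ and $\ka_*>0$, apply \eqref{levelineq} with $\xi=s^2\La\xi_0$. Since $\int\xi_0=\int|\nab\xi_0|^2$ and $\max\xi/\ka_*=\La/\La_1$, we obtain
$$\frac{E_\ep(u_\ep)}{\la^2}\ge\mathcal V(\La)+\Big(1-\frac\La{\La_1}\Big)\frac1\la\sum_ie(\ga_i)-o(1).$$
This proves item 1, whose hypothesis forces $\ka_*>0$. Item 2 follows from Proposition \ref{bundle} and the same inequality. \qed

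\subsection{Proof of Theorem \ref{th3}}

{\em Item 1.} Testing the equation for $\xi_k$ with $\xi_k$ itself gives
\begin{equation}\label{dual}
\mathcal O(\La,k)=\frac{s^2}2\|\La-\mu_k\|_{-1}^2+k\int_D\mu_k .
\end{equation}
The upper bound is thus Proposition \ref{lattice} with $\mu=\mu_\ka$.

The lower bound is trivial if $\ka_*=0$. Otherwise, approximate $-\Delta\xi_{\ka_*}\ge0$ in $L^2$ by smooth nonnegative functions and solve the Dirichlet problem. The solutions converge to $\xi_{\ka_*}$ in $H^1$ and uniformly. After multiplication by factors tending to one, they are at most $\ka_*$. Use them in \eqref{levelineq}.

{\em Item 2.} Let $m$ be the index of $\langle z\rangle$. Since $z$ is central, the transfer $\ga\mapsto\ga^m$ is a homomorphism into $\langle z\rangle$. We have $\varpi(\ga)=2\pi k/m$ when $\ga^m=z^k$. The homomorphism $\varpi$ is given by integrating a closed one-form, so $|\varpi(\ga)|\le C\ell(\ga,0)$. As $e$ is quadratic in $\ell(\cdot,0)$, the minimum in \eqref{ratio} is attained and positive. Call it $\bar\ka$.

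We have $e\ge\bar\ka|\varpi|$, hence $\|\cdot\|\ge\bar\ka|\varpi|$ and $\ka\ge\bar\ka$. If $\ga$ attains the minimum and $\ga^m=z^k$, then
$$2\pi k\ka\le\|z^k\|\le me(\ga)=2\pi k\bar\ka.$$
Thus $\ka=\bar\ka>0$, and $s>0$ by \eqref{kl} with $\ga=1$. Next, $(\ga\tR_{-\Phi})^m=\tR_{m(\varpi(\ga)-\Phi)}$ for every $\ga$, so Lemma \ref{twist} gives
\begin{equation}\label{cyc}
\ell(\ga,\Phi)\ge s|\Phi-\varpi(\ga)|.
\end{equation}
Therefore $\Phi-\ell(\ga,\Phi)/s\le\varpi(\ga)\le\|\ga\|/\ka$. This proves $\ka_*=\ka$.

Now let $u_\ep$ be almost minimizing, and put $\mu^\ep=\la^{-1}\sum_i\varpi(\ga_i)\delta_{a_i}$ and $n_\ep=\la^{-1}\sum_ie(\ga_i)$. We have $\ka|\mu^\ep|(\overline D)\le n_\ep\le C$. Along a subsequence, $\mu^\ep\rightharpoonup\mu$ on $\overline D$ and $n_\ep\to\bar n\ge\ka|\mu|(\overline D)$.

If a Jordan curve $\Gamma\subset D\setminus U$ bounds the region $\omega$, then \eqref{curve} and \eqref{cyc} give
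$$\int_\Gamma|\nab_Av|\ge s\,\big|\Om|\omega|-\la\mu^\ep(\omega)\big|.$$
Let $\xi\in C_c^\infty(D)$ be arbitrary. For a regular value $t>0$, the indicator of $\{\xi>t\}$ is a signed sum of the indicators of the regions bounded by the components of $\{\xi=t\}$. The same holds for $\{\xi<t\}$ when $t<0$. Sum over components and integrate in $t$, omitting the levels that meet $U$. This gives
$$\int_{D\setminus U}|\nab\xi||\nab_Av|\ge s\int\xi\,(\Om\,dx-\la\,d\mu^\ep)-o(1).$$
Use \eqref{young} and \eqref{split}, pass to the limit, and take the supremum over $\xi$. We find $\mu|_D\in H^{-1}(D)$ and
$$\mathcal O(\La,\ka)\ge\frac{s^2}2\|\La-\mu\|_{-1}^2+\bar n.$$
Expanding the square about $\mu_\ka$, and using \eqref{dual} and the fact that $\xi_\ka=\ka$ wherever $\mu_\ka\neq0$, this becomes
$$\frac{s^2}2\|\mu-\mu_\ka\|_{-1}^2+\Big(\bar n-\int\xi_\ka\,d\mu\Big)\le0 .$$
Since $0\le\xi_\ka\le\ka$, both terms are nonnegative, so both vanish. Hence $\mu=\mu_\ka\,dx$ in $D$ and $\bar n=\ka\int\mu_\ka$. As $\bar n\ge\ka|\mu|(\overline D)$, the measure $\mu$ does not charge $\p D$. The limits do not depend on the subsequence, and
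$$\frac1\la\sum_i\big(e(\ga_i)-\ka\varpi(\ga_i)\big)\to0 .$$
The function $e-\ka\varpi$ is nonnegative and tends to infinity with $\ell(\cdot,0)$, so its positive values are bounded away from zero. The last assertion follows. \qed

\subsection{Proof of Theorem \ref{th4}}

The upper bound is item 2 of Proposition \ref{lattice}. For the lower bound we localize on small squares, as is done for the circle in \cite{ss2}. Let $\la'=\log\frac1{\ep\sqrt\Om}$, fix $\La\ge1$, and set $h=\sqrt{\La\la'/\Om}$. Then $\la'\to\infty$ and $h\to0$, so $D$ contains $(|D|+o(1))h^{-2}$ disjoint squares of side $h$.

Rescaled to unit size, each square carries the same functional with parameters $\ep'=\ep/h$ and $\Om'=\La\la'$. Moreover $|\log\ep'|=\la'+\frac12\log(\La\la')\sim\la'$. By Proposition \ref{square} and gauge invariance,
$$E_\ep^*\ge\frac{|D|}{h^2}\,\la'^2\big(\ka\La-C\La^{2/3}-o(1)\big)=|D|\,\Om\la'\big(\ka-C\La^{-1/3}-o(1)\big).$$
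Let $\ep\to0$ and then $\La\to\infty$. \qed

\section{Proof of Proposition \ref{balls}}\label{sec5}

We use Sandier's growth procedure \cite{sa}, which was adapted to general targets in \cite{ch,ca,mrv2}. We give the argument because we need it with a gauge field and without boundary data.

{\em Step 1: the initial discs.} Let $d=\dist(u,N)$. The distance to $N$ is $1$-Lipschitz and invariant under $R_\theta$, so $|\nab d|\le|\nab_Au|$. Also $\int d^2\le C\ep^2\la^2$. Hence $f=\min(1,\la^2d^2)$ satisfies
$$\|f\|_{W^{1,1}(D)}\le\la^2\int_D\big(d^2+2d|\nab d|\big)\le C\ep\la^4 .$$
Extend $f$ to a continuous, compactly supported function on $\R^2$ with comparable $W^{1,1}$ norm. By the boxing inequality \cite{gu} and the coarea formula, the compact set $\{f\ge1\}$ is covered by finitely many open discs of total radius at most $C\int|\nab f|$.

Whenever two discs have intersecting closures, replace them by one containing both, whose radius is the sum of their radii. Enlarging beforehand if necessary, we obtain a family $\B(0)$ of disjoint closed discs with total radius $r_0=C\ep\la^4$. Outside their interiors, $d\le1/\la$.

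There we set $v=\Pi(u)$, where $\Pi$ is the nearest point projection onto $N$. Since $\Pi$ commutes with $R_\theta$, we have $\nab_Av=d\Pi(u)\nab_Au$. Therefore
\begin{equation}\label{proj}
|\nab_Av|\le(1+C/\la)|\nab_Au|.
\end{equation}

{\em Step 2: growth.} Dilate all discs about their centers at the common rate $\dot r=r$, merging them as above when they touch; see \cite[Theorem 4.2]{book}. This gives families $\B(t)$ of disjoint closed discs, with increasing unions and total radius $e^tr_0$. There are finitely many merging times. Stop at the time $T$ for which $e^Tr_0=\la^{-10}$, so that $T=\la-O(\log\la)$. Let $U$ be the union of the discs of $\B(T)$. Let $\B'(t)$ consist of those discs of $\B(t)$ which lie in a disc of $\B(T)$ contained in $D$.

Let $B\in\B'(t)$ have radius $r$, and let $\ga_B$ be the class of $v$ on $\p B$. By \eqref{curve} and Cauchy-Schwarz,
$$\frac r2\int_{\p B}|\nab_Av|^2\ge\frac{\ell(\ga_B,\Om\pi r^2)^2}{4\pi}\ge(1-o(1))\,e(\ga_B).$$
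The last inequality holds because $\Om r^2\to0$, $\ell$ is Lipschitz in the flux, and nontrivial loops have length bounded below. The annuli swept out during the growth are disjoint. Integrating in $t$ and using \eqref{proj}, we get
$$(1+o(1))\,\frac12\int_{U\cap D}|\nab_Au|^2\ge\int_0^T\sum_{B\in\B'(t)}e(\ga_B)\,dt .$$
Choose $t_0\in(0,T)$ at which the sum is at most its average over $(0,T)$. Define the vortices to be the centers and classes of the discs of $\B'(t_0)$ with $\ga_B\neq1$. Adding the energy on $D\setminus U$, and using \eqref{proj} and $T\sim\la$, we obtain \eqref{split}.

{\em Step 3: the classes.} A Jordan curve in $D\setminus U$ bounds a subset of $D$, because $D$ is simply connected. Each disc of $\B(T)$ lies on one side of the curve, and those inside are contained in $D$. Thus $v$ is continuous on the enclosed region with the interiors of the discs of $\B'(t_0)$ removed. The same is true for the region between two nested curves. In a planar domain with holes, the outer boundary loop is a product of conjugates of the inner ones. Applying $v$, and conjugating the relation if necessary, gives item 2. \qed

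\end{document}
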